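\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{{\mathbb R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The 2D Klein-Gordon-Schr\"odinger system]{A short proof of low
regularity well-posedness for the 2D Klein-Gordon-Schr\"odinger system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pecher proved that the Klein-Gordon-Schr\"odinger system on $\R^2$ is locally
well-posed in $H^s\times H^\sigma\times H^{\sigma-1}$ if $s>-\frac14$,
$\sigma\ge-\frac12$, $\sigma-2s<\frac32$ and $\sigma-2<s<\sigma+1$, with
unconditional uniqueness if $s,\sigma\ge0$. We give an elementary proof of this
theorem, the endpoint $\sigma=-\frac12$ included. All bilinear estimates are
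read off from one weighted convolution inequality, which follows from
Cauchy-Schwarz, a one-dimensional integral and the $L^4$ Strichartz estimate.
No dyadic or angular decomposition is used. We also show that the solutions are
global if $s\ge0$.
\end{abstract}
\maketitle

\section{Introduction and main results}

The subject of this note is the Yukawa-coupled system
\begin{equation}\label{KGS}
\begin{gathered}
i\partial_tu+\Delta u=nu,\qquad \partial_t^2n+(1-\Delta)n=|u|^2,\\
(u,n,\partial_tn)(0)=(u_0,n_0,n_1)\in H^s\times H^\sigma\times H^{\sigma-1},
\end{gathered}
\end{equation}
for $u:\R^2\times[0,T]\to{\mathbb C}$ and $n:\R^2\times[0,T]\to\R$. Pecher
\cite[Theorem 1.1]{P} established local well-posedness in the range
\begin{equation}\label{range}
s>-\tfrac14,\qquad \sigma\ge-\tfrac12,\qquad \sigma-2s<\tfrac32,\qquad
\sigma-2<s<\sigma+1 .
\end{equation}
Our purpose is to give a short proof of that theorem.

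The proof in \cite{P} is built on six propositions from the work of Bejenaru,
Herr, Holmer and Tataru \cite{BHHT} on the Zakharov system. Three frequencies
and three modulations are decomposed dyadically, and the angle between the
Schr\"odinger frequencies undergoes a Whitney decomposition. The transversal
pieces are localized further, rescaled, and estimated by the nonlinear
Loomis-Whitney inequality \cite{BCW,BHT}; an appendix to \cite{BHHT} offers an
orthogonality argument instead. Later work includes smoothing estimates for both
systems by Compaan \cite{C} and, for the Zakharov system, the local theory of
Sanwal \cite{Sa} and a physical space method of Hu, Tu and Zhou \cite{HTZ}. We
know of no second proof for \eqref{KGS} in the whole range \eqref{range}.

We replace the decompositions by a single weighted inequality, Proposition
\ref{main}. In its principal step the Cauchy-Schwarz inequality is applied to a
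convolution with each function paired with the modulation weight of the
\emph{other} one. The idea behind this step is not new. Koch and Steinerberger
\cite{KoS} proved Loomis-Whitney inequalities by Cauchy-Schwarz on the fibres of
a convolution, and Kinoshita and Schippa \cite[Section 4]{KiS} reduced them to
the overlap of three thickened surfaces. Both papers assume uniform
transversality, which fails here. Our observation is that the argument can be
run on the Bourgain weights themselves, with the transversality determinant as a
multiplier, because this multiplier cancels against the Jacobians in the
resulting integral. The usual Cauchy-Schwarz argument gives a second multiplier,
which is large where the determinant is small. A geometric mean of the two
yields the endpoint estimate, and nothing is left to sum.

Let $\la\cdot\ra=(1+|\cdot|^2)^{1/2}$ and $\Lambda=(1-\Delta)^{1/2}$. The
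Bourgain spaces $X^{m,b}$ and $X^{m,b}_\pm$ have the norms
\[
\|\la\xi\ra^m\la\tau+|\xi|^2\ra^b\widehat f(\xi,\tau)\|_{L^2}
\quad\text{and}\quad
\|\la\xi\ra^m\la\tau\pm\la\xi\ra\ra^b\widehat f(\xi,\tau)\|_{L^2}.
\]
Writing $\tau\pm|\xi|$ in the second norm, as in \cite{P}, gives the same space.
Complex conjugation exchanges $X_+^{m,b}$ and $X_-^{m,b}$. The spaces of
restrictions to a time interval, with the quotient norms, are denoted by
$X^{m,b}[0,T]$ and $X_\pm^{m,b}[0,T]$.

Put $w=n+i\Lambda^{-1}\partial_tn$ and $w_0=n_0+i\Lambda^{-1}n_1\in H^\sigma$,
so that $n=\re w$ and $\partial_tn=\Lambda\im w$. As in \cite{P}, solutions are
understood in the sense of the integral equations, which take the form
\begin{align}
u(t)&=e^{it\Delta}u_0-i\int_0^te^{i(t-t')\Delta}(u\re w)(t')\,dt',\label{eu}\\
w(t)&=e^{-it\Lambda}w_0
+i\int_0^te^{-i(t-t')\Lambda}\Lambda^{-1}|u|^2(t')\,dt'.\label{ew}
\end{align}
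Throughout, $0<\delta\le\frac1{18}$ and
\[
b=\tfrac12+\delta,\qquad b'=-\tfrac12+2\delta .
\]

\begin{theorem}[Pecher]\label{local}
Assume \eqref{range} and let $\delta$ be sufficiently small. There is a $T>0$,
depending on the data only through $\|u_0\|_{H^s}$, $\|n_0\|_{H^\sigma}$ and
$\|n_1\|_{H^{\sigma-1}}$, such that \eqref{KGS} has exactly one solution with
\begin{gather*}
u\in X^{s,b}[0,T],\qquad n\in X_+^{\sigma,b}[0,T]+X_-^{\sigma,b}[0,T],\\
\partial_tn\in X_+^{\sigma-1,b}[0,T]+X_-^{\sigma-1,b}[0,T].
\end{gather*}
It satisfies
\begin{equation}\label{cont}
(u,n,\partial_tn)\in C^0([0,T],H^s\times H^\sigma\times H^{\sigma-1}),
\end{equation}
and the solution map is Lipschitz on bounded sets of data. If $s,\sigma\ge0$, it
is the only solution in the class \eqref{cont}.
\end{theorem}

The same estimates give global solutions. The next theorem contains
\cite[Theorem 1.3]{P}, where $s\ge0$ and $s-\frac12\le\sigma<s+\frac32$. The
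remaining results of \cite{P} (ill-posedness, solutions in Strichartz spaces,
and three dimensions) are not discussed here.

\begin{theorem}\label{global}
If \eqref{range} holds and $s\ge0$, then the existence and uniqueness statements
of Theorem \ref{local} are true for every $T>0$.
\end{theorem}

The only results that we quote are the following classical linear ones; see
\cite[Section 2]{GTV}, and \cite{St} for the estimate behind \eqref{L4}.

\begin{lemma}\label{linear}
Let $m\in\R$ and $0<T\le1$. Then $X^{m,b}[0,T]\subset C^0([0,T],H^m)$
continuously, and
\[
\Big\|e^{it\Delta}\phi+\int_0^te^{i(t-t')\Delta}F(t')\,dt'\Big\|_{X^{m,b}[0,T]}
\lesssim\|\phi\|_{H^m}+T^\delta\|F\|_{X^{m,b'}[0,T]} .
\]
For $T>1$ this holds with a constant depending on $T$. Multiplication by a
$C_0^\infty$ function of $t$ is bounded on $X^{m,b}$. The same is true for
$X_\pm^{m,b}$ and the group $e^{\mp it\Lambda}$. Finally,
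\begin{equation}\label{L4}
\|v\|_{L^4(\R^2\times\R)}\lesssim\|v\|_{X^{0,b}} .
\end{equation}
\end{lemma}

Constants implied by $\lesssim$, $\gtrsim$ and $\sim$ depend only on the
exponents. We write $\xi\wedge\eta=\det(\xi,\eta)$ for $\xi,\eta\in\R^2$, and
$\|\cdot\|$ for the norm of $L^2(\R^3)$.

\section{Local well-posedness}

Fix a sign and let $\omega(\xi)=\pm\la\xi\ra$, so that $|\nabla\omega|\le1$. For
points $\zeta_j=(\xi_j,\tau_j)\in\R^2\times\R$ with $\zeta_2=\zeta_0+\zeta_1$ we
put $N_j=\la\xi_j\ra$ and
\[
L_0=\la\tau_0+\omega(\xi_0)\ra,\qquad L_1=\la\tau_1+|\xi_1|^2\ra,\qquad
L_2=\la\tau_2+|\xi_2|^2\ra .
\]
Let $q=|\xi_1\wedge\xi_2|/|\xi_1|$ be the distance from $\xi_2$ to the line
$\R\xi_1$, and define
\[
W=|\xi_1\wedge\xi_2|^{1/2}+\frac{(N_2L_2)^{1/2}}{\la q\ra}
+L_2^{1/2}+L_1^{1/2}+L_0^{1/2}.
\]

\begin{prop}\label{main}
For nonnegative $f_0,f_1,f_2\in L^2(\R^3)$,
\[
\iint\frac{W}{(L_0L_1L_2)^b}\,f_0(\zeta_0)f_1(\zeta_1)f_2(\zeta_2)
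\,d\zeta_0\,d\zeta_1\lesssim\|f_0\|\,\|f_1\|\,\|f_2\| .
\]
\end{prop}

\begin{proof}
Let $\rho=\la\cdot\ra^{-2b}\in L^1(\R)$. For $\zeta=(\xi,\tau)$ write
$S(\zeta)=\rho(\tau+|\xi|^2)$ and $R(\zeta)=\rho(\tau+\omega(\xi))$. If
$h\in C^1(\R)$ is real and $|h'|\le1$, then
\begin{equation}\label{one}
\int_\R|y|\,\rho(y^2+h(y))\,dy\le1+2\|\rho\|_{L^1}.
\end{equation}
Indeed, $|y|\le1$ contributes at most $1$, and on each half-line $\pm y\ge1$ the
function $y^2+h(y)$ is monotone with derivative at least $|y|$ in modulus. We
now treat the terms of $W$ in turn.

\smallskip\noindent
{\bf a. The term $|\xi_1\wedge\xi_2|^{1/2}$.} Since
$|\xi_1\wedge\xi_2|=|\xi_0\wedge\xi_2|$, we have to bound the $L^2$ norm of
\[
g(\zeta)=\int\big(|\xi_0\wedge\xi|\,S(\zeta)S(\zeta-\zeta_0)R(\zeta_0)\big)^{1/2}
f_0(\zeta_0)f_1(\zeta-\zeta_0)\,d\zeta_0 .
\]
We apply Cauchy-Schwarz, putting $R$ with $f_1$ and all other factors with
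$f_0$:
\[
g(\zeta)^2\le
\int|\xi_0\wedge\xi|\,S(\zeta)S(\zeta-\zeta_0)f_0(\zeta_0)^2\,d\zeta_0
\int R(\zeta-\zeta_1)f_1(\zeta_1)^2\,d\zeta_1 .
\]
Hence $\|g\|^2\le\|f_0\|^2\|f_1\|^2\sup_{\zeta_0,\zeta_1}J$, where
\[
J=\int|\xi_0\wedge\xi|\,S(\zeta)S(\zeta-\zeta_0)R(\zeta-\zeta_1)\,d\zeta .
\]
If $\xi_0=0$, then $J=0$. Otherwise rotate so that $\xi_0=(k,0)$ with $k>0$, and
write $\xi=(a,y)$. Then $|\xi_0\wedge\xi|=k|y|$. For fixed $y$ we replace
$(a,\tau)$ by
\[
\lambda=\tau+a^2+y^2,\qquad \mu=\tau-\tau_0+(a-k)^2+y^2 .
\]
This is a bijection of $\R^2$ with Jacobian $2k$, and
$a=(\lambda-\mu-\tau_0+k^2)/(2k)$ does not depend on $y$. For fixed $\lambda$
and $\mu$ we therefore have $R(\zeta-\zeta_1)=\rho(y^2+h(y))$, where
\[
h(y)=a^2+\tau_1-\lambda-\omega((a,y)-\xi_1),\qquad |h'|\le1 .
\]
By \eqref{one},
\[
J=\frac12\iint\rho(\lambda)\rho(\mu)\int|y|\,\rho(y^2+h(y))\,dy\,d\lambda\,d\mu
\lesssim1 .
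\]

\smallskip\noindent
{\bf b. The two terms containing $L_2$.} We discard $L_2^{1/2-b}\le1$ and apply
Cauchy-Schwarz in the usual way (cf.\ \cite[Lemma 3.9]{T}), separating $f_0f_1$
from the weights for fixed $\zeta_2$. It then suffices to bound
\[
J'=\int\Big(1+\frac{N_2}{\la q\ra^2}\Big)S(\zeta_1)R(\zeta_2-\zeta_1)\,d\zeta_1
\]
uniformly in $\zeta_2$. Use $\lambda=\tau_1+|\xi_1|^2$ and polar coordinates
$\xi_1=re_\theta$, with the angle $\theta$ measured from $\xi_2$. Then
$q=|\xi_2||\sin\theta|$ does not depend on $r$, and
$R(\zeta_2-\zeta_1)=\rho(r^2+h(r))$ with
$h(r)=\tau_2-\lambda+\omega(\xi_2-re_\theta)$. Integrating in $r$ by
\eqref{one}, and then in $\lambda$, we find
\[
J'\lesssim\int_0^{2\pi}\Big(1+\frac{\la\xi_2\ra}{1+|\xi_2|^2\sin^2\theta}\Big)
\,d\theta=4\pi .
\]

\smallskip\noindent
{\bf c. The term $L_1^{1/2}$.} Now we fix $\zeta_1$, and need
$\int S(\zeta_2)R(\zeta_2-\zeta_1)\,d\zeta_2\lesssim1$. With
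$\lambda=\tau_2+|\xi_2|^2$ and $\xi_2=re_\theta$, this follows from \eqref{one}
for $h(r)=\tau_1-\lambda-\omega(re_\theta-\xi_1)$.

\smallskip\noindent
{\bf d. The term $L_0^{1/2}$.} Let $\widehat{v_j}=S^{1/2}f_j$ for $j=1,2$. By
Plancherel's theorem the contribution is
$\lesssim\|f_0\|\,\|\overline{v_1}v_2\|
\le\|f_0\|\,\|v_1\|_{L^4}\|v_2\|_{L^4}$, and \eqref{L4} applies.
\end{proof}

From here on the estimates are pointwise comparisons. Let $N=\max(N_1,N_2)$, and
call the frequencies \emph{balanced} if $\frac12\le N_1/N_2\le2$. We always have
$|N_1-N_2|\le N_0\le2N$, so $N_0\sim N$ in the unbalanced case. Put
\[
G=N^{1/2}\ \text{ in the balanced case},\qquad
G=N\ \text{ in the unbalanced case}.
\]

\begin{lemma}\label{lower}
The weight $W$ satisfies
\begin{align}
W&\gtrsim N^{1/2}L_2^{1/6}&&\text{in the balanced case},\label{W1}\\
W&\gtrsim G^{1-6\delta}(L_0+L_2)^{3\delta}&&\text{in both cases}.\label{W2}
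\end{align}
\end{lemma}

\begin{proof}
Let the frequencies be balanced. If $q\le4$, the second term of $W$ gives
\eqref{W1}. If $q>4$, then $N_2>4$ and $N_1>2$, so
$|\xi_1\wedge\xi_2|=|\xi_1|q\sim Nq$. A geometric mean of the first two terms
gives
\[
W\gtrsim\big((Nq)^{1/2}\big)^{2/3}\big((NL_2)^{1/2}q^{-1}\big)^{1/3}
=N^{1/2}L_2^{1/6}.
\]
In the unbalanced case $\tau_2=\tau_0+\tau_1$ implies
\[
L_0+L_1+L_2\ge\big||\xi_2|^2-|\xi_1|^2-\omega(\xi_0)\big|\ge\tfrac34N^2-2N .
\]
As $W\ge1$, it follows that $W\gtrsim N$. Thus $W\gtrsim G$ in both cases, and a
geometric mean with $W\ge(L_0+L_2)^{1/2}$ gives \eqref{W2}.
\end{proof}

\begin{prop}\label{bilinear}
The following estimates hold for all sufficiently small $\delta$.
If $\sigma\ge-\frac12$ and $|s|<\sigma+1$, then
\begin{equation}\label{A}
\|nu\|_{X^{s,b'}}\lesssim\|n\|_{X_\pm^{\sigma,b}}\|u\|_{X^{s,b}} .
\end{equation}
If $s>-\frac14$, $\sigma<2s+\frac32$ and $\sigma<s+2$, then
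\begin{equation}\label{B}
\|\overline{u_1}u_2\|_{X_\pm^{\sigma-1,b'}}
\lesssim\|u_1\|_{X^{s,b}}\|u_2\|_{X^{s,b}} .
\end{equation}
Moreover,
\begin{equation}\label{C}
\|nu\|_{X^{-1/5,b'}}\lesssim\|n\|_{X_\pm^{-1/20,b}}\|u\|_{X^{-3/5,b}} .
\end{equation}
\end{prop}

\begin{proof}
We argue by duality. In \eqref{A} and \eqref{C} the Fourier variables of $n$,
$u$ and the product are $\zeta_0$, $\zeta_1$ and $\zeta_2$. In \eqref{B} those
of $u_1$, $u_2$ and the product are $\zeta_1$, $\zeta_2$ and $\zeta_0$. Since
$b'=-b+3\delta$, Proposition \ref{main} reduces the three estimates to
\[
M_1L_2^{3\delta}\lesssim W,\qquad M_2L_0^{3\delta}\lesssim W,\qquad
M_3L_2^{3\delta}\lesssim W,
\]
respectively. The multipliers $M_j$ and upper bounds for them, up to constants,
are as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l|l}
&\text{balanced}&\text{unbalanced}\\ \hline
M_1=N_0^{-\sigma}N_1^{-s}N_2^{s}&N^{1/2}&N^{|s|-\sigma}\\
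M_2=N_0^{\sigma-1}N_1^{-s}N_2^{-s}&N^{\max(-2s,\,\sigma-1-2s)}
&N^{\max(\sigma-1-s,\,\sigma-1-2s)}\\
M_3=N_0^{1/20}N_1^{3/5}N_2^{-1/5}&N^{9/20}&N^{13/20}
\end{array}
\]
The balanced case of $M_1$ follows from \eqref{W1}, because $3\delta\le\frac16$.
By hypothesis, the other exponents in the balanced column are less than
$\frac12$, and those in the unbalanced column are less than $1$. For small
$\delta$ these five entries are therefore at most $G^{1-6\delta}$, and
\eqref{W2} applies.
\end{proof}

Products of rough functions are defined by these estimates. By continuity, $nu$
is the distributional limit of the ordinary products $(P_Kn)(P_Ku)$ as
$K\to\infty$, where $P_K$ is the spatial Fourier cutoff to $|\xi|\le K$, and
likewise for $\overline{u_1}u_2$. So the products are local in time and do not
depend on the exponents, and they agree with the pointwise products if both
factors lie in $C^0([0,T],L^2)$. In particular, Proposition \ref{bilinear} holds
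for the restriction spaces.

\begin{proof}[Proof of Theorem \ref{local}]
{\bf Existence.} Under \eqref{range} both \eqref{A} and \eqref{B} are available;
note that $-s<\frac14<\sigma+1$. Let
$Z_T=X^{s,b}[0,T]\times X_+^{\sigma,b}[0,T]$ with $T\le1$. For $z=(u,w)\in Z_T$
let $\Phi(z)$ be the pair of right-hand sides of \eqref{eu} and \eqref{ew}.
Since $\re w=\frac12(w+\overline w)$, Lemma \ref{linear}, \eqref{A} and
\eqref{B} give
\begin{align}
\|\Phi(z)\|_{Z_T}&\le C\|(u_0,w_0)\|_{H^s\times H^\sigma}
+CT^\delta\|z\|_{Z_T}^2,\notag\\
\|\Phi(z)-\Phi(\tilde z)\|_{Z_T}&\le
CT^\delta\big(\|z\|_{Z_T}+\|\tilde z\|_{Z_T}\big)\|z-\tilde z\|_{Z_T}.
\label{diff}
\end{align}
If the data have norm at most $D$ and $8C^2DT^\delta\le1$, then $\Phi$ is a
contraction of the closed ball of radius $2CD$. Its fixed point is a Lipschitz
function of the data. The functions $u$, $n=\re w$ and
$\partial_tn=\Lambda\im w$ lie in the stated spaces, and \eqref{cont} follows
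from Lemma \ref{linear}.

\smallskip\noindent
{\bf Uniqueness.} For any solution in the stated class, \eqref{ew} and \eqref{B}
show that $w\in X_+^{\sigma,b}[0,T]$, so $(u,w)\in Z_T$. By \eqref{diff}, two
solutions in $Z_T$ that agree at some time agree on a following interval whose
length depends only on their $Z_T$ norms. Hence they agree on $[0,T]$.

\smallskip\noindent
{\bf Unconditional uniqueness.} Here we follow the scheme of \cite{P}, which
goes back to Zhou \cite{Z}. The pair $(s,\sigma)=(-\frac15,-\frac1{20})$
satisfies \eqref{range}. Take $\delta$ small enough for this pair and for
\eqref{C}. By the uniqueness just proved, it suffices to show that every
solution $(u,w)\in C^0([0,T],L^2\times L^2)$ belongs to
$X^{-1/5,b}[0,T]\times X_+^{-1/20,b}[0,T]$.

Both $u\re w$ and $|u|^2$ are continuous in time with values in
$L^1(\R^2)\subset H^{-21/20}$. So \eqref{eu} and \eqref{ew} give
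\begin{gather*}
e^{-it\Delta}u\in C^0([0,T],L^2)\cap C^1([0,T],H^{-21/20}),\\
e^{it\Lambda}w\in C^1([0,T],H^{-1/20}).
\end{gather*}
Extend these two functions by their endpoint values and multiply by a smooth
time cutoff equal to $1$ on $[0,T]$. This produces extensions
\[
u\in X^{0,0}\cap X^{-21/20,1},\qquad w\in X_+^{-1/20,1}\subset X_+^{-1/20,b}.
\]
By H\"older's inequality and $b\le\frac59$ we get
$u\in X^{-21b/20,b}\subset X^{-3/5,b}$. Now \eqref{C}, \eqref{eu} and Lemma
\ref{linear} yield $u\in X^{-1/5,b}[0,T]$.
\end{proof}

\section{Global well-posedness}

As in the work of Colliander, Holmer and Tzirakis \cite{CHT} and in \cite{P},
the conserved $L^2$ norm of $u$ controls the growth of the wave. We use this
only at the lowest regularity, and then recover the remaining derivatives from
the linearity of \eqref{eu} in $u$.

\begin{proof}[Proof of Theorem \ref{global}]
Fix $T>0$. Only finitely many pairs of exponents occur below, and we take
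$\delta$ small enough for all of them. Solutions on overlapping time intervals
are joined by a smooth partition of unity.

\smallskip\noindent
{\bf The linear equation.} Let $(s',\sigma')$ satisfy the hypotheses of
\eqref{A}, and let $u_0\in H^{s'}$ and $w\in X_+^{\sigma',b}[0,T]$ be given. By
\eqref{A} and Lemma \ref{linear}, the right-hand side of \eqref{eu} is a
contraction in $u$ on intervals whose length depends only on the norm of $w$.
Thus \eqref{eu} has a unique solution $u\in X^{s',b}[0,T]$, and it depends
continuously on $w$.

\smallskip\noindent
{\bf The case $(s,\sigma)=(0,-\frac12)$.} If $w$ is a Schwartz function, the
solution of the linear equation satisfies $e^{-it\Delta}u\in C^1([0,T],L^2)$ and
\[
\frac{d}{dt}\|u(t)\|_{L^2}^2=2\re\int(-i\re w)|u|^2\,dx=0 .
\]
By density, $\|u(t)\|_{L^2}=\|u_0\|_{L^2}$ for every
$w\in X_+^{-1/2,b}[0,T]$. This applies to a solution of the full system on any
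compact interval of existence. Since $L^1(\R^2)\subset H^{-3/2}$, equation
\eqref{ew} then gives
\[
\|w(t)\|_{H^{-1/2}}\le\|w_0\|_{H^{-1/2}}+Ct\|u_0\|_{L^2}^2 .
\]
So Theorem \ref{local} can be iterated with a fixed step up to time $T$.

\smallskip\noindent
{\bf The general case.} The previous step provides a solution in
$X^{0,b}[0,T]\times X_+^{-1/2,b}[0,T]$. For $k=0,1,\dots$ put $s_k=\min(s,k)$
and $\sigma_k=\min(\sigma,s_k+1)$. Suppose that $u\in X^{s_k,b}[0,T]$, which is
true for $k=0$. Estimate \eqref{B} applies to $(s_k,\sigma_k)$, so
$w\in X_+^{\sigma_k,b}[0,T]$ by \eqref{ew}. Estimate \eqref{A} applies to
$(s_{k+1},\sigma_k)$, because $\sigma_k\ge-\frac12$ and
\[
0\le s_{k+1}\le\min(s,s_k+1)<\sigma_k+1 .
\]
The linear equation thus has a solution in $X^{s_{k+1},b}[0,T]$, and it equals
$u$ by uniqueness in $X^{0,b}[0,T]$. After finitely many steps
$u\in X^{s,b}[0,T]$. A last application of \eqref{B} gives
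$w\in X_+^{\sigma,b}[0,T]$. The two uniqueness arguments of Section 2 are valid
for any $T$.
\end{proof}

\end{document}
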